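# Degasperis–Procesi peakons and the Cauchy problem for the Toda lattice of CKP type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Cauchy problem for the finite and semi-infinite Toda lattices of CKP type (C-Toda) with arbitrary initial data. Chang, Hu and Li obtained the finite lattice as the flow opposite to the Degasperis–Procesi (DP) peakon system, together with a family of determinant solutions. We show that every solution is given by Gram determinants built from one function of time. In the finite case, the data that come from peakons are exactly those for which a certain tridiagonal matrix is positive definite. In the semi-infinite case, every datum has a solution on the whole time axis, with no condition on its growth. The solution is never unique forward in time. It is unique backward in time if and only if a three-term recurrence has a solution whose fourth powers are not summable.

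## 1. Introduction

Moser [18] solved the finite Toda lattice by the inverse spectral method. Beals, Sattinger and Szmigielski [4] later identified its spectral problem with that of the Camassa–Holm (CH) peakons, so that the two systems can be viewed as opposite flows.

The DP equation [11] also has peakon solutions. Lundmark and Szmigielski [17] constructed them by means of a discrete cubic string, and their work led to the Cauchy biorthogonal polynomials [5]. Chang, Hu and Li [8] found the opposite flow, which they named the C-Toda lattice. They gave solutions in terms of the Cauchy bimoments of a positive discrete measure, and a map from peakons to lattice variables. The initial value problem and the recovery of the measure were left open [8, Remark 3.5].

The lattice has since been studied in semi-infinite form [14], as a reduction of the 2D Toda hierarchy [16], and in two-parameter and noncommutative versions [9, 15]. These papers construct solutions from given moments. To our knowledge, the Cauchy problem for general data has not been treated. For the ordinary Toda lattice, unbounded data are the subject of recent work [13, 20], where global solvability is tied to exponential moments of the spectral measures. Infinitely many CH peakons are studied in [7]. This raises the question of which C-Toda data admit a solution, and when it is unique.

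We answer this question for the finite and the semi-infinite lattice. In the finite case, we find the general solution, the exact range of the map in [8], and its inverse. In the semi-infinite case, the answer differs from that for the Toda lattice: **every datum has a global solution**. We also classify all forward solutions and give a necessary and sufficient condition for backward uniqueness. For an infinite peakon configuration with positions $x_k$ and momenta $m_k$, the condition is $\sum m_ke^{-2x_k}=\infty$.

Several of our tools have earlier sources. The rank one identity for the recurrence matrix comes from [5]. Gram determinants are familiar in CKP theory [14], and the finite flow is an instance of the QR flow on Hessenberg matrices [10]. Our alternative between determinate and indeterminate data is modelled on the moment problem and on Weyl's theory [1, 3]. The hardest step is to exclude blow-up backward in time. It rests on an inequality for functions that vanish to infinite order at a point.

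Section 2 gives the general solution formula. Section 3 treats the finite lattice and the DP peakons (Theorem 3.2), and Section 4 the semi-infinite lattice (Theorem 4.7). Section 5 summarises the results. The inequality just mentioned is proved in Appendix A.

## 2. C-Toda lattice

### 2.1. On the C-Toda lattice

Let $n\in\{1,2,\dots,\infty\}$. A *datum* with $n$ sites consists of numbers $a_k>0$ $(1\le k<n)$ and $p_k\in\mathbb R$ $(0\le k<n)$. We put $a_0=0$, and $a_n=0$ if $n<\infty$. The C-Toda lattice is
$$
\dot a_k=\tfrac12a_k(p_k^2-p_{k-1}^2),\qquad \dot p_k=a_{k+1}p_{k+1}-a_kp_{k-1}. \tag{2.1}
$$
A solution is a family of $C^1$ functions satisfying (2.1). They are then smooth, and the $a_k$ stay positive. No bound in $k$ is imposed.

The variables of [8] are $u_k=a_k^2$ and $b_k=p_k^2$, and the root $\sqrt{u_kb_kb_{k-1}}$ there stands for $-a_kp_kp_{k-1}$. The substitution $p_k\mapsto(-1)^kp_k$ changes the sign of this root, so (2.1) covers both branches.

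Let $A$ be the skew-symmetric tridiagonal matrix with $A_{k-1,k}=a_k$. Let $B$ be the lower triangular matrix with $B_{kk}=p_k^2/2$ and $B_{kj}=p_kp_j$ for $j<k$. Then $L=A+B$ is the only lower Hessenberg matrix with superdiagonal $(a_k)$ such that
$$
L+L^T=pp^T. \tag{2.2}
$$

### 2.2. Determinant formulae

**Definition 2.1.** A *Cauchy pair* consists of a nonnegative symmetric bilinear form $\langle\cdot,\cdot\rangle$ on $\mathbb R[z]$ and a linear functional $\ell$ such that
$$
\langle zP,Q\rangle+\langle P,zQ\rangle=\ell(P)\ell(Q). \tag{2.3}
$$
Its *rank* is the codimension of the null space $\mathcal N$ of the form.

**Lemma 2.2.** *The space $\mathcal N$ is an ideal on which $\ell$ vanishes. Cauchy pairs of rank $n$, up to the scaling $(c^2\langle\cdot,\cdot\rangle,c\ell)$ with $c>0$, correspond bijectively to data with $n$ sites. If $\mathbf P=(P_0,P_1,\dots)^T$ are the orthonormal polynomials, with leading coefficients $\kappa_k>0$, then*
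$$
a_k=\kappa_{k-1}/\kappa_k,\qquad p_k=\ell(P_k),\qquad z\mathbf P=L\mathbf P \pmod{\mathcal N}.
$$
*For $n<\infty$, the ideal $\mathcal N$ is generated by the characteristic polynomial $\chi$ of $L$.*

*Proof.* If $P\in\mathcal N$, then $\ell(P)^2=2\langle zP,P\rangle=0$, and (2.3) gives $zP\in\mathcal N$. Hence the form is definite on polynomials of degree less than $n$. The matrix $(\langle zP_j,P_k\rangle)$ is lower Hessenberg with superdiagonal $\kappa_{k-1}/\kappa_k$. It satisfies (2.2) by (2.3), so it equals $L$.

Conversely, given a datum, define $\mathbf P$ by $P_0=1$ and $z\mathbf P=L\mathbf P$, working modulo $\chi$ if $n<\infty$. Declare the $P_k$ orthonormal and put $\ell(P_k)=p_k$. Then (2.2) gives (2.3). ∎

We normalise the pair of an initial datum by $\langle1,1\rangle=1$, and write $\|P\|^2=\langle P,P\rangle$. Let $I$ be an interval containing $0$, and let $f\in C^\infty(I)$ satisfy
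$$
f^{(j)}(0)=\ell(z^j),\qquad j\ge0. \tag{2.4}
$$
With $\partial=d/dt$, define
$$
\ell_t(P)=(P(\partial)f)(t),\qquad \langle P,Q\rangle_t=\langle P,Q\rangle+\int_0^t\ell_s(P)\,\ell_s(Q)\,ds. \tag{2.5}
$$
These satisfy (2.3) for all $t$, since $\ell_s(zP)=\partial_s\ell_s(P)$. Put
$$
J_{i,j}(t)=\langle z^i,z^j\rangle_t,\qquad \tau_k=\det(J_{i,j})_{i,j=0}^{k-1},\qquad \sigma_{k+1}=\det\big(J_{i,0},\dots,J_{i,k-1},f^{(i)}\big)_{i=0}^{k},
$$
with $\tau_0=1$.

**Theorem 2.3.** *The solutions of (2.1) on $I$ with a given datum correspond bijectively to the functions $f\in C^\infty(I)$ that satisfy (2.4) and for which $\langle\cdot,\cdot\rangle_t$ is nonnegative with null space $\mathcal N$ for all $t\in I$. The correspondence is*
$$
a_k=\frac{\sqrt{\tau_{k+1}\tau_{k-1}}}{\tau_k},\qquad p_k=\frac{\sigma_{k+1}}{\sqrt{\tau_k\tau_{k+1}}},\qquad f(t)=p_0(t)\exp\Big(\frac12\int_0^tp_0^2\,ds\Big). \tag{2.6}
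$$

*Proof.* We work in $\mathbb R[z]/\mathcal N$. Given such an $f$, Lemma 2.2 attaches a datum to (2.5) at each time. The first two formulae in (2.6) follow from the usual determinant expression for $P_k$.

Differentiating the orthonormality relations shows that $\dot{\mathbf P}=-B'\mathbf P$ with $B'$ lower triangular and $B'+B'^T=pp^T$. Hence $B'=B$. Comparing leading coefficients gives $\dot\kappa_k=-\frac12p_k^2\kappa_k$. This yields the equation for $a_k$ and the third formula in (2.6). Moreover,
$$
\dot p=\ell_t(z\mathbf P+\dot{\mathbf P})=(L-B)p=Ap,
$$
which is the equation for $p_k$.

Conversely, take a solution. We claim that
$$
\dot L=[A,L]=[L,B].
$$
By (2.2) and $\dot p=Ap$, the matrix $\dot L-[A,L]$ is skew-symmetric. It is also lower triangular, because $[L,B]$ is lower Hessenberg with superdiagonal $\frac12a_k(p_k^2-p_{k-1}^2)$. So it vanishes.

Now solve the triangular system $\dot{\mathbf P}=-B\mathbf P$, starting from the initial orthonormal polynomials. The vector $\mathbf R=(L-z)\mathbf P$ satisfies $\dot{\mathbf R}=-B\mathbf R$ and $\mathbf R(0)=0$, so $\mathbf R=0$. Define $\langle\cdot,\cdot\rangle_t$ and $\ell_t$ by requiring that $\mathbf P(t)$ be orthonormal and that $\ell_t(\mathbf P(t))=p(t)$. Differentiating these requirements gives
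$$
\partial_t\langle P,Q\rangle_t=\ell_t(P)\ell_t(Q),\qquad \partial_t\ell_t(P)=\ell_t(zP).
$$
Thus (2.4) and (2.5) hold with $f(t)=\ell_t(1)$. ∎

## 3. DP peakon and finite C-Toda lattices

### 3.1. Review of the work by Lundmark & Szmigielski and by Chang, Hu & Li

The DP equation
$$
m_t+(um)_x+2u_xm=0,\qquad m=u-u_{xx},
$$
has the peakon solutions $u=\sum_km_k(t)e^{-|x-x_k(t)|}$. We number the peakons from right to left. A *configuration* consists of positions $x_0>x_1>\dots>x_{n-1}$ and momenta $m_k>0$.

Put $d_k=x_{k-1}-x_k$ and $d_0=d_n=\infty$. In our variables, the map of [8] reads
$$
a_k=\frac{1}{4\sqrt{m_{k-1}m_k}\,\sinh^2(d_k/2)},\qquad p_k=\frac{\coth(d_k/2)+\coth(d_{k+1}/2)}{\sqrt{2m_k}}. \tag{3.1}
$$

**Theorem 3.1.**

1. ([17, Th. 2.23 and 4.16]) *Configurations correspond bijectively to spectral data $0<\xi_1<\dots<\xi_n$, $w_j>0$. The DP flow becomes $\dot\xi_j=0$, $\dot w_j=w_j/\xi_j$.*
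2. ([8, Th. 3.8]) *Put $c_j=\xi_jw_j$ and*
$$
f(t)=\sum_{j=1}^nc_je^{\xi_jt},\qquad J_{i,j}(t)=\sum_{r,s=1}^n\frac{\xi_r^i\xi_s^j}{\xi_r+\xi_s}\,c_rc_s\,e^{(\xi_r+\xi_s)t}. \tag{3.2}
$$
*At $t=0$, the squares of $a_k$ and $p_k$ in (2.6) equal the squares of the quantities (3.1).*

### 3.2. The general solution and the correspondence with peakons

Let $H$ be the symmetric tridiagonal matrix with
$$
H_{kk}=p_k/\sqrt2,\qquad H_{k-1,k}=-\sqrt{a_k}.
$$
The *order* of an exponential polynomial $f$ is the least degree of a nonzero polynomial $P$ with $P(\partial)f=0$.

**Theorem 3.2.** *Let $n<\infty$.*

1. *Every datum has a unique solution on $\mathbb R$. It is given by (2.6) with $f(t)=(e^{tL}p)_0$, where $L$ and $p$ are taken at $t=0$.*
2. *If $L$ has no eigenvalue on the imaginary axis, then $J_{i,j}(t)=\int_{-\infty}^tf^{(i)}f^{(j)}ds$. Such data correspond bijectively to the real exponential polynomials $f$ of order $n$ with exponents in $\operatorname{Re}\xi>0$, taken up to a positive factor.*
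3. *The following are equivalent:*
   - *(a) $H$ is positive definite;*
   - *(b) the datum is the image of a configuration under (3.1);*
   - *(c) $f$ has the form (3.2), with distinct $\xi_j>0$ and $c_j>0$.*

   *In this case the configuration is determined up to translation by*
$$
(H^{-1})_{jk}=(m_jm_k)^{1/4}e^{-|x_j-x_k|/2}. \tag{3.3}
$$
4. *The DP flow extends to a complete flow on all data with $\det L\ne0$, and this flow commutes with (2.1).*

*Proof.* (1) In Theorem 2.3 we must have $\chi(\partial)f=0$. Together with (2.4), this forces $f(t)=\ell(e^{tz})=(e^{tL}p)_0$, where $e^{tz}$ is computed in $\mathbb R[z]/(\chi)$. For this $f$, (2.3) gives
$$
\langle P,Q\rangle_t=\langle e^{tz}P,e^{tz}Q\rangle,
$$
which is definite on the quotient for every $t$.

(2) By (2.2), the eigenvalues of $L$ lie in $\operatorname{Re}\xi\ge0$. If none is imaginary, then $\langle\cdot,\cdot\rangle_t\to0$ as $t\to-\infty$. This gives the formula for $J_{i,j}$, and shows that $P(\partial)f=0$ only for $P\in(\chi)$. Conversely, any $f$ of the stated kind defines a Cauchy pair of rank $n$ by
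$$
\langle P,Q\rangle=\int_{-\infty}^0P(\partial)f\;Q(\partial)f\,ds,\qquad \ell(P)=(P(\partial)f)(0).
$$

(3) The inverse of $(e^{-|x_j-x_k|/2})$ is tridiagonal. Its diagonal entries are $\frac12(\coth(d_k/2)+\coth(d_{k+1}/2))$, and its off-diagonal entries are $-1/(2\sinh(d_k/2))$. So (3.1) is equivalent to (3.3), and (b) implies (a).

Assume (a). The inverse of a positive definite Jacobi matrix with negative off-diagonal entries has the form $(H^{-1})_{jk}=\alpha_j\beta_k$ for $j\le k$, with $\alpha_j,\beta_k>0$ [12]. Its $2\times2$ principal minors are positive, so $\alpha_k/\beta_k$ is strictly increasing. Thus (3.3) holds with $m_k=(\alpha_k\beta_k)^2$ and $e^{-x_k}=\alpha_k/\beta_k$. This proves (b).

Assume (c). By (2), the $J_{i,j}$ are those of (3.2). So Theorem 3.1(2) gives (3.1) up to the signs of the $p_k$, and in particular $p_k\neq0$. By the Cauchy–Binet formula and the positivity of Vandermonde and Cauchy minors, $\tau_k$ is a sum of exponentials with positive coefficients. Hence it is log-convex. Since $\tau_k=\prod_{j<k}\kappa_j^{-2}$, we obtain
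$$
0\le(\log\tau_k)''=\Big(\sum_{j<k}p_j^2\Big)'=2a_kp_{k-1}p_k .
$$
As $p_0>0$, all $p_k$ are positive, and (b) follows.

Finally, assume (b). By Theorem 3.1(1), the configuration has spectral data. The datum built from them by (3.2) is the given one, by what we have just proved. So (c) holds.

(4) If $\det L\ne0$, then $z$ is invertible in $\mathbb R[z]/(\chi)$. Replace the Cauchy pair by
$$
\big(\langle e^{s/z}\,\cdot\,,e^{s/z}\,\cdot\,\rangle,\ \ell(e^{s/z}\,\cdot\,)\big).
$$
This defines a complete flow in $s$, which commutes with the flow given by $e^{tz}$. In case (c) it multiplies $c_j$ by $e^{s/\xi_j}$, so it is the DP flow. ∎

**Remark 3.3.** The solutions (3.2) do not exhaust the data with $u_k,b_k>0$. Take $n=2$, $p_0=p_1=1$ and $a_1=a$. Then $H$ is positive definite only for $a<\frac12$, and the eigenvalues of $L$ are $\frac12\pm\sqrt{a(1-a)}$.

Write $p=\sqrt2(\cos\varphi,\sin\varphi)^T$. Since $a_1-\frac12p_0p_1$ is conserved, we have $\dot\varphi=-(a-\frac12+\frac12\sin2\varphi)$. For $a>1$ the solution is therefore periodic, and each $b_k$ vanishes periodically.

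## 4. Semi-infinite C-Toda lattice

In this section the given datum has $n=\infty$.

### 4.1. Determinate and indeterminate data

**Definition 4.1.** A datum is *indeterminate* if every real solution of
$$
\sqrt{a_{k+1}}\,\theta_{k+1}+\sqrt{a_k}\,\theta_{k-1}=\frac{p_k}{\sqrt2}\,\theta_k,\qquad k\ge1, \tag{4.1}
$$
satisfies $\sum\theta_k^4<\infty$. Otherwise it is *determinate*.

For real $z$, put
$$
K_N(z)=\sum_{k<N}P_k(z)^2,\qquad K(z)=\lim_{N\to\infty}K_N(z)=\sup_{\|P\|\le1}P(z)^2 .
$$
Introduce the matrices
$$
X_k(z)=\begin{pmatrix}0&0&a_{k+1}\\0&1&p_k\\ \dfrac1{a_{k+1}}&-\dfrac{p_k}{a_{k+1}}&\dfrac{z-p_k^2/2}{a_{k+1}}\end{pmatrix},\qquad \Omega=\begin{pmatrix}0&0&1\\0&1&0\\1&0&0\end{pmatrix}.
$$
Let $M_0=\mathrm{Id}$ and $M_k=X_{k-1}\cdots X_0$, and let $r_k(z)$ be the third row of $M_k(z)$.

If $v_0=(\alpha,S_0,y_0)^T$, then for $k\ge1$
$$
v_k=M_k(z)v_0=(a_ky_{k-1},S_k,y_k)^T,\qquad S_k=S_0+\sum_{j<k}p_jy_j,
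$$
where $y$ solves
$$
(L-z)y=\alpha e_0-S_0p,\qquad e_0=(1,0,0,\dots)^T. \tag{4.2}
$$
In particular, the third entry of $r_k(z)$ is $P_k(z)$.

Multiplying out gives $\det X_k=-1$ and $X_k(z)^T\Omega X_k(z')=\Omega+(z+z')\operatorname{diag}(0,0,1)$. It follows that $M_N(z)^{-1}=\Omega M_N(-z)^T\Omega$. It also follows that $G_N(z)=M_N(z)^T\Omega M_N(z)$ satisfies
$$
G_N(z)=\Omega+2z\sum_{k<N}r_k(z)^Tr_k(z),\qquad \det G_N=-1,\qquad G_N(-z)^{-1}=\Omega G_N(z)\Omega. \tag{4.3}
$$

**Lemma 4.2.** *A datum is indeterminate if and only if $K(-\lambda)<\infty$ for some $\lambda>0$. In that case $K(-\lambda)=O(e^{\delta\lambda})$ on $\lambda>0$, for every $\delta>0$.*

*Proof.* Call $z$ *regular* if $\sum_k|r_k(z)|^2<\infty$.

*Step 1.* If $\theta$ solves (4.1), substitution shows that
$$
v_k=(-1)^k\big(-a_k\theta_{k-1}^2,\ -\sqrt{2a_k}\,\theta_{k-1}\theta_k,\ \theta_k^2\big)^T
$$
satisfies $v_{k+1}=X_k(0)v_k$ for $k\ge1$. The vectors $v_1$ obtained in this way span $\mathbb R^3$. So the datum is indeterminate exactly when $0$ is regular.

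*Step 2.* Suppose that $z_0$ and $-z_0$ are regular, and write $M_k(z)=M_k(z_0)Y_k$. The first row of $M_{k+1}$ is $a_{k+1}r_k$, so the formula for $M_{k+1}^{-1}$ gives
$$
Y_{k+1}=\big(\mathrm{Id}+(z-z_0)\,\Omega\,r_k(-z_0)^Tr_k(z_0)\big)Y_k .
$$
Hence the $Y_k$ are bounded. Since $r_k(z)=r_k(z_0)Y_k$, every $z$ is regular. For $z_0=0$ we get
$$
K(z)\le C\prod_k\big(1+|z|\,|r_k(0)|^2\big)^2=O(e^{\delta|z|}).
$$

*Step 3.* Suppose that $K(-\lambda)<\infty$ for some $\lambda>0$. Let $L_N$ be the leading $N\times N$ block of $L$, and truncate $p$ accordingly. By (2.2),
$$
y^T(L_N+\lambda)y=\lambda|y|^2+\tfrac12(p^Ty)^2 .
$$
So the vectors $(L_N+\lambda)^{-1}e_0$ and $(L_N+\lambda)^{-1}p$ have norms at most $1/\lambda$ and $1/\sqrt{2\lambda}$.

By (4.2), their entries are $r_k(-\lambda)(1,0,\gamma_1)^T$ and $r_k(-\lambda)(0,-1,\gamma_2)^T$ for $k<N$. Here $\gamma_1$ and $\gamma_2$ are their zeroth entries, which are bounded independently of $N$. The third entry of $r_k(-\lambda)$ is square summable, so the other two are as well. Thus $-\lambda$ is regular.

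By (4.3), $G_N(-\lambda)$ is bounded and has determinant $-1$. Hence $G_N(\lambda)$ is bounded, and $\lambda$ is regular. Step 2 now shows that $0$ is regular. ∎

### 4.2. Admissible functions

Let $I$ be $[-T,0]$ or $(-\infty,0]$. A function $f\in C^\infty(I)$ is *admissible* for a datum if it satisfies (2.4) and
$$
\int_I(P(\partial)f)^2\,dt\le\|P\|^2\qquad\text{for all }P\in\mathbb R[z]. \tag{4.4}
$$
Equivalently, (2.5) is a Cauchy pair for every $t\in I$. Every solution on $I$ gives an admissible function. An admissible function gives a solution provided the rank does not drop.

We say that finite or infinite data *converge sitewise* to the given datum if their number of sites tends to infinity and each $a_k$ and $p_k$ converges.

**Lemma 4.3.** *Suppose that a sequence of data converges sitewise to the given datum, and let $f_\nu$ be admissible for these data on $(-\infty,0]$. Then a subsequence of $f_\nu$ converges to a function that is admissible for the given datum. The convergence is weak in $L^2(-\infty,0)$, and locally uniform with all derivatives.*

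*In particular, every datum has an admissible function on $(-\infty,0]$.*

*Proof.* The numbers $\langle z^i,z^j\rangle$ and $\ell(z^j)$ depend continuously on finitely many coefficients. So (4.4) bounds $f_\nu$ in every Sobolev space $W^{m,2}(-\infty,0)$. A diagonal subsequence converges as stated, and (2.4) and (4.4) pass to the limit. For the last assertion, apply this to the finite truncations, using Theorem 3.2(1). ∎

**Lemma 4.4.** *A determinate datum has at most one admissible function on $[-T,0]$.*

*Proof.* Let $w$ be the difference of two admissible functions. All its derivatives vanish at $0$, and $\|P(\partial)w\|_{L^2}\le2\|P\|$.

Fix $\lambda>0$. Since $K(-\lambda)=\infty$, there are polynomials $R_j$ with $R_j(-\lambda)=1$ and $\|R_j\|\to0$. Write $1-R_j=(z+\lambda)Q_j$. By (2.3) we have $\langle(z+\lambda)Q_j,Q_j\rangle\ge\lambda\|Q_j\|^2$, so $\limsup\|Q_j\|\le1/\lambda$.

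The functions $y_j=Q_j(\partial)w$ satisfy $y_j(0)=0$ and $y_j'+\lambda y_j\to w$ in $L^2$. They therefore converge uniformly to
$$
y(t)=-\int_t^0e^{\lambda(s-t)}w(s)\,ds,
$$
and $\|y\|_{L^2}\le2/\lambda$. Consequently
$$
y(-T)^2=-2\int_{-T}^0y\,(w-\lambda y)\,dt\le16/\lambda .
$$
So $\int_{-T}^0e^{\lambda(s+T)}w(s)\,ds$ is bounded for $\lambda\ge1$. Lemma A.1 gives $w=0$. ∎

**Lemma 4.5.** *If the datum is determinate and $f$ is admissible on $[-T,0]$, then $\langle\cdot,\cdot\rangle_{-T}$ is positive definite.*

*Proof.* Suppose it is not. By Lemma 2.2, its null space is generated by a polynomial $\psi\ne0$, and $\ell_{-T}$ vanishes on this ideal. So all derivatives of $g=\psi(\partial)f$ vanish at $-T$. By (2.5),
$$
\|\psi Q\|^2=\int_{-T}^0(Q(\partial)g)^2\,dt\qquad\text{for all }Q .
$$
In particular $g\not\equiv0$. Theorem A.3 gives $\lambda>0$ and $C$ such that $|Q(-\lambda)|\le C\|\psi Q\|$ for all $Q$.

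Write an arbitrary polynomial as $P=\psi Q+R$ with $\deg R<\deg\psi$. Then
$$
\langle R,R\rangle_{-T}=\langle P,P\rangle_{-T}\le\|P\|^2 .
$$
The form $\langle\cdot,\cdot\rangle_{-T}$ is definite on the finite-dimensional space of remainders. Hence $\|R\|+|R(-\lambda)|\le C'\|P\|$, and so $|P(-\lambda)|\le C''\|P\|$. This means $K(-\lambda)<\infty$, which contradicts Lemma 4.2. ∎

**Lemma 4.6.** *If the datum is indeterminate and $\delta>0$, there are two admissible functions on $(-\infty,0]$ whose restrictions to $[-\delta,0]$ differ.*

*Proof.* By Lemma 4.2, we can fix $\lambda>0$ with $2K(-\lambda)<e^{\delta\lambda}$. Put $\hat f=\int_{-\infty}^0e^{\lambda t}f(t)\,dt$. For a finite lattice, Theorem 3.2(1) shows that $\hat f$ is the zeroth entry of $(L+\lambda)^{-1}p$.

For $N\ge1$ and $\gamma\in\mathbb R$, let
$$
v_N=M_N(-\lambda)(0,-1,\gamma)^T=(a_Ny_{N-1},S_N,y_N)^T,\qquad \zeta=a_Ny_N,
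$$
$$
q_N(\gamma)=v_N^T\Omega v_N=2\zeta y_{N-1}+S_N^2 .
$$

*Step 1: if $q_N(\gamma)>0$, then $\hat f=\gamma$ for some finite lattice whose first $N$ sites are the given ones.* If $\zeta=0$, the truncation to $N$ sites works, by (4.2).

Otherwise, append one last site with coefficients $(\alpha,\alpha\beta)$ in place of $(a_N,p_N)$, and replace $y_N$ by $\zeta/\alpha$. The first $N$ rows of $(L+\lambda)y=p$ still hold. The last row reads
$$
\frac{\lambda\zeta}{\alpha^2}=y_{N-1}-\beta S_N-\tfrac12\beta^2\zeta .
$$
The right side is a quadratic in $\beta$ with discriminant $q_N(\gamma)>0$, so it takes both signs. Choose $\beta$ so that it has the sign of $\zeta$, and then solve for $\alpha>0$.

*Step 2: the set where $q_N>0$ is not too short.* With $G=G_N(-\lambda)$, we have $q_N(\gamma)=G_{22}-2G_{23}\gamma+G_{33}\gamma^2$. By (4.3),
$$
G_{33}=-2\lambda K_N(-\lambda),\qquad G_{23}^2-G_{22}G_{33}=(G^{-1})_{11}=2\lambda K_N(\lambda).
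$$
Since $K_N(\lambda)\ge1$, the set $\{q_N>0\}$ is an interval of length
$$
\frac{\sqrt{2K_N(\lambda)/\lambda}}{K_N(-\lambda)}\ \ge\ \frac{2}{\sqrt{2\lambda}\,K(-\lambda)} .
$$

*Step 3.* In each of these intervals choose two points whose distance is half its length. Take the corresponding finite lattices and let $N\to\infty$. Lemma 4.3 gives admissible functions $f_1,f_2$ with
$$
|\hat f_1-\hat f_2|\ge\frac1{\sqrt{2\lambda}\,K(-\lambda)} .
$$
Suppose that they agree on $[-\delta,0]$. Since $\|f_1-f_2\|_{L^2}\le2$, the Cauchy–Schwarz inequality gives $|\hat f_1-\hat f_2|\le2e^{-\delta\lambda}/\sqrt{2\lambda}$. This contradicts the choice of $\lambda$. ∎

### 4.3. Solution of the Cauchy problem

**Theorem 4.7.** *Let $a_k>0$ $(k\ge1)$ and $p_k\in\mathbb R$ $(k\ge0)$ be arbitrary.*

1. *The semi-infinite C-Toda lattice has a solution on the whole of $\mathbb R$ with this datum.*
2. *The solutions on $[0,\infty)$ correspond bijectively, by (2.6), to all functions $f\in C^\infty[0,\infty)$ with the Taylor coefficients (2.4). In particular, forward uniqueness fails on every interval $[0,\delta]$.*
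3. *If the datum is determinate, there is exactly one solution on $(-\infty,0]$, and every solution on an interval $[-T,0]$ is a restriction of it. Moreover, if finite or infinite data converge sitewise to the given datum, then any choice of their solutions on $(-\infty,0]$ converges to this solution, at each site and locally uniformly in $t$.*
4. *If the datum is indeterminate, then for every $\delta>0$ there is a continuum of solutions on $\mathbb R$ with pairwise different restrictions to $[-\delta,0]$.*

*Proof.* (2) For $t\ge0$ we have $\langle P,P\rangle_t\ge\|P\|^2$. So the positivity condition in Theorem 2.3 holds for every $f$. By Borel's lemma, smooth functions with prescribed Taylor coefficients exist. We may add to any of them a smooth function all of whose derivatives vanish at $0$.

(3) Lemma 4.3 gives an admissible function on $(-\infty,0]$. By Lemma 4.5 and Theorem 2.3 it defines a solution, and Lemma 4.4 gives uniqueness.

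For converging data, Lemmas 4.3 and 4.4 show that the whole sequence $f_\nu$ converges to $f$, locally uniformly with all derivatives. Then the $J_{i,j}$ converge locally uniformly. Since the limiting $\tau_k$ are positive, (2.6) gives the claim.

(4) Take $f_1,f_2$ from Lemma 4.6. Put $w=f_1-f_2$ and $f=sf_1+(1-s)f_2$ with $0<s<1$. Then $f$ satisfies (2.4), and
$$
\int_{-\infty}^0(P(\partial)f)^2\,dt\le\|P\|^2-s(1-s)\int_{-\infty}^0(P(\partial)w)^2\,dt .
$$
All derivatives of $w$ vanish at $0$, but $w\not\equiv0$. By uniqueness for linear differential equations, $P(\partial)w\not\equiv0$ for every $P\ne0$. So $\langle\cdot,\cdot\rangle_t$ is positive definite for all $t\le0$.

Extend $f$ smoothly to $t>0$, as in (2). Theorem 2.3 gives a solution on $\mathbb R$, and different values of $s$ give different solutions on $[-\delta,0]$.

(1) In the indeterminate case this is part of (4). In the determinate case, extend the function $f$ of (3) smoothly to $t>0$. ∎

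**Corollary 4.8.**

1. *If $\sum1/a_k=\infty$, the backward solution is unique, whatever the $p_k$ are.*
2. *Let the datum be the image under (3.1) of an infinite configuration $x_0>x_1>\cdots$, $m_k>0$. Then the backward solution is unique if and only if*
$$
\sum_{k\ge0}m_ke^{-2x_k}=\infty .
$$
*In that case all leading blocks of $H$ remain positive definite for $t\le0$.*

*Proof.* (1) For independent solutions $\theta,\phi$ of (4.1), the Wronskian $W=\sqrt{a_k}\,(\theta_k\phi_{k-1}-\theta_{k-1}\phi_k)$ is a nonzero constant. Hence
$$
W^2/a_k\le\theta_k^4+\theta_{k-1}^4+\phi_k^4+\phi_{k-1}^4,
$$
and the datum is determinate.

(2) Substitution shows that $\theta_k^\pm=m_k^{1/4}e^{\pm x_k/2}$ are independent solutions of (4.1). Since $x_k\le x_0$, we have $\theta_k^+\le e^{x_0}\theta_k^-$. This gives the criterion.

The leading $N\times N$ block of $H$ is also a leading block of the matrix attached to the first $N+1$ peakons, so it is positive definite. By Theorem 3.2(3)(c), the finite flow preserves this property. By Theorem 4.7(3), all leading blocks of $H(t)$ are then nonnegative for $t\le0$. They are positive definite because the eigenvalues of consecutive blocks strictly interlace. ∎

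**Remark 4.9.** The condition in Corollary 4.8(1) is sharp among powers. For the equilibrium $p_k=0$, $a_k=k^\alpha$, the nonzero terms of the two basic solutions of (4.1) satisfy $\theta_k^4\asymp k^{-\alpha}$. So the equilibrium is the only backward solution exactly when $\alpha\le1$.

The condition is not necessary. If $p_k\ge\sqrt2(\sqrt{a_k}+\sqrt{a_{k+1}})$ for $k\ge1$, the solution of (4.1) with $\theta_0=\theta_1=1$ is nondecreasing. The datum is then determinate, however fast $a_k$ grows.

**Remark 4.10.** Since $\langle P,P\rangle_t\le\|P\|^2$ for $t\le0$, Lemma 4.2 shows that determinacy persists backward in time. Thus (2.1), run backward, defines a global semiflow on the determinate data that is continuous for sitewise convergence.

## 5. Conclusion and discussion

We have solved the Cauchy problem for the finite and semi-infinite C-Toda lattices and determined which finite data describe DP peakons. The results are collected in Table 1.

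**Table 1.** Solutions of the C-Toda lattice and the corresponding peakon data.

| Datum | Solutions on $t\ge0$ | Solutions on $t\le0$ | Peakon data of this kind |
|---|---|---|---|
| finite | exactly one | exactly one | $H$ positive definite |
| semi-infinite, determinate | one for each smooth $f$ with (2.4) | exactly one | $\sum m_ke^{-2x_k}=\infty$ |
| semi-infinite, indeterminate | one for each smooth $f$ with (2.4) | infinitely many | $\sum m_ke^{-2x_k}<\infty$ |

We have not treated the doubly infinite lattice, or the extension of the DP flow in Theorem 3.2(4) to $n=\infty$. It would also be interesting to know whether the B-Toda lattice, which is opposite to the Novikov peakons, satisfies an analogue of Theorem 4.7.

## Appendix A. An inequality for flat functions

This appendix proves the inequality used in Lemma 4.5. It is related to the theory of differentiation-invariant subspaces [2], but we know of no reference for it. The use of two subharmonic functions with disjoint supports goes back to Carleman's method, and also appears in de Branges' ordering theorem [6]. We begin with two classical facts.

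**Lemma A.1.** *If $w\in C[0,T]$ and $\int_0^Te^{\lambda s}w(s)\,ds$ is bounded for $\lambda\ge1$, then $w=0$.*

*Proof.* The integral is an entire function of $\lambda$ of exponential type. It is bounded on the closed left half-plane and on the positive axis. By the Phragmén–Lindelöf principle it is bounded, hence constant. It tends to $0$ as $\lambda\to-\infty$, so $w=0$. ∎

**Lemma A.2.** *There is an absolute constant $C_0$ with the following property. Let $w_1,w_2\ge0$ be continuous subharmonic functions on $\mathbb C$ such that $w_1w_2=0$ and $w_j(z)\le\varepsilon|z|+o(|z|)$ as $z\to\infty$. Then*
$$
w_1(-r)\,w_2(r)\le C_0\varepsilon^2r^2\qquad\text{for all }r>0.
$$

*Proof.* Put $\mu_j(\rho)=\max_{|z|=\rho}w_j$. We may assume $\mu_1(r)\mu_2(r)>0$. By the maximum principle, both sets $\{w_j>0\}$ meet every circle $|z|=\rho\ge r$, so neither contains such a circle. Their angular measures on it satisfy $\vartheta_1(\rho)+\vartheta_2(\rho)\le2\pi$.

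Tsuji's estimate of harmonic measure [19, Th. III.67] gives, for $R>4r$ and an absolute constant $C$,
$$
\mu_j(r)\le C\mu_j(R)\exp\Big(-\pi\int_{2r}^{R/2}\frac{d\rho}{\rho\,\vartheta_j(\rho)}\Big).
$$
Since $1/\vartheta_1+1/\vartheta_2\ge2/\pi$, we get
$$
\mu_1(r)\mu_2(r)\le C^2(4r/R)^2\mu_1(R)\mu_2(R).
$$
Now let $R\to\infty$. ∎

**Theorem A.3.** *Let $g\in C^\infty[0,T]$ be real and not identically zero, with $g^{(j)}(0)=0$ for all $j\ge0$. Then there are $\lambda>0$ and $C$ such that*
$$
|Q(-\lambda)|\le C\,\|Q(\partial)g\|_{L^2(0,T)}\qquad\text{for all }Q\in\mathbb R[z].
$$

*Proof.* After shortening the interval from the left, we may assume that $0\in\operatorname{supp}g$. We may also assume $\|g\|_{L^1}\le1$. Write $x=\operatorname{Re}z$ and
$$
F(z)=\int_0^Te^{-zs}g(s)\,ds,
$$
so that $|F|\le1$ for $x\ge0$.

Put $\varepsilon=T/(16C_0)$. There is $\lambda>0$ such that
$$
\log|F(\lambda)/3|\ge-\varepsilon\lambda/4. \tag{A.1}
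$$
Otherwise, with $\delta=\min(T,\varepsilon/4)$, the integral $\int_0^\delta e^{\lambda(\delta-s)}g(s)\,ds$ would be bounded for $\lambda>0$. Lemma A.1 would then give $g=0$ on $[0,\delta]$. Fix $\lambda$ as in (A.1).

Let $Q$ be a polynomial with $\|Q(\partial)g\|_{L^1}\le1$. It suffices to bound $|Q(-\lambda)|$ independently of $Q$.

Let $h$ be the Poisson integral of $\log^+|Q(iy)|$ in the right half-plane. It is nonnegative, continuous up to the boundary, and $O(\log|z|)$ at infinity. For $x\ge0$ it majorises both $\log^+|Q(z)|$ and $\log^+|Q(-\bar z)|$.

*Step 1: a bound for $QF$.* Since all derivatives of $g$ vanish at $0$, integration by parts gives
$$
\int_0^Te^{-zs}Q(\partial)g\,ds=Q(z)F(z)+e^{-Tz}R(z)
$$
for a polynomial $R$. The left side has modulus at most $1$ for $x\ge0$. So $|R|\le1+|Q|$ on the imaginary axis, and therefore $|R|\le2e^h$ for $x\ge0$. Hence
$$
|QF|\le1+2e^{h-Tx}\qquad(x\ge0). \tag{A.2}
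$$

*Step 2: two subharmonic functions.* Define
$$
w_1(z)=\begin{cases}(\log|Q(z)|-\varepsilon x)^+,&x\ge0,\\ h(-\bar z)-\varepsilon x,&x\le0,\end{cases}
$$
$$
w_2(z)=\begin{cases}\big(\varepsilon x+\log|F(z)/3|-\varepsilon h(z)/T\big)^+,&x\ge0,\\0,&x\le0.\end{cases}
$$
The function $w_1$ is continuous, and harmonic for $x<0$. It majorises the subharmonic function $(\log|Q|-\varepsilon x)^+$ and equals it for $x\ge0$. So $w_1$ is subharmonic on $\mathbb C$.

The function $w_2$ is continuous and subharmonic for $x>0$, and it vanishes for $x\le(\log3)/\varepsilon$. So it is also subharmonic on $\mathbb C$. Both functions are at most $\varepsilon|z|+o(|z|)$.

Where $w_2>0$, we have $h<Tx$ and $3/|F|<e^{\varepsilon x}$. At such points (A.2) gives $|Q|<e^{\varepsilon x}$, so $w_1=0$. Lemma A.2 therefore applies. Since $w_1(-\lambda)\ge h(\lambda)$, it yields
$$
h(\lambda)\,w_2(\lambda)\le C_0\varepsilon^2\lambda^2. \tag{A.3}
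$$

*Step 3: a continuity argument.* If $h(\lambda)\le T\lambda/4$, then (A.1) gives $w_2(\lambda)\ge\varepsilon\lambda/2$. In that case (A.3) gives $h(\lambda)\le2C_0\varepsilon\lambda=T\lambda/8$. Thus $h(\lambda)$ never lies in the interval $(T\lambda/8,\,T\lambda/4]$.

The same holds for every polynomial $cQ$ with $0\le c\le1$. The corresponding value of $h(\lambda)$ depends continuously on $c$ and vanishes at $c=0$. So it is at most $T\lambda/8$ at $c=1$. We conclude that
$$
|Q(-\lambda)|\le e^{h(\lambda)}\le e^{T\lambda/8}. \qquad ∎
$$
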